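\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trl}{\operatorname{tr}_\Lambda}
\newcommand{\diml}{\dim_\Lambda}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\hX}{\widehat X}
\newcommand{\eps}{\varepsilon}

\title{The signature formula for measured foliations without compactness or transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonini proved the Atiyah--Patodi--Singer signature formula for a compact measured foliation that is transverse to the boundary and of product type near it. We prove it for non-compact measured foliations with complete leaves of dimension $n=4k$, with neither a product structure nor a curvature bound. The hypothesis is that $r^{1-n}$ be integrable, where $r$ is the scale on which the geometry is bounded. No function of $r$ with slower growth will do. It follows that the formula holds for almost every compact smooth domain in a measured foliation, whether or not its boundary is tangent to leaves. We also identify the signature with a combinatorial one, and we bound the error in the formula when the transverse measure is not invariant in the interior.
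\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact oriented manifold of dimension $n=4k$, with a metric that is a product near the boundary. Let $\hX$ be obtained from it by attaching a half-infinite cylinder. The signature of $X$ has four descriptions.
\begin{itemize}
\item The \emph{topological} one uses the cup product of relative cocycles.
\item The \emph{de Rham} one uses the wedge product of closed relative forms.
\item The \emph{Hodge} one uses the $L^2$ harmonic forms of $\hX$.
\item The \emph{analytic} one is the $L^2$ index of the signature operator of $\hX$.
\end{itemize}
Atiyah, Patodi and Singer \cite{APS} showed that all four equal $\int_X\bL-\eta(\partial X)$, where $\bL$ is the Hirzebruch form. For other metrics there is a further local boundary term $\bT$ \cite{Gi}.

In the absence of a boundary, the formula was extended to Galois coverings by Atiyah \cite{At} and to measured foliations by Connes \cite{Co}. Cheeger and Gromov \cite{CG1,CG2} treated coverings of bounded geometry with a complete base of finite volume, and in \cite[\S5]{CG2} certain metrics conformal to these. In the presence of a boundary, Ramachandran \cite{Ra} proved the index theorem. The signature formula for coverings is due to Vaillant \cite{Va} and to L\"uck and Schick \cite{LS}.

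For foliations the result is Antonini's \cite{An1,An2}. He considers a compact manifold whose foliation is transverse to the boundary and has a holonomy invariant transverse measure $\Lambda$, with a metric of product type near the boundary. He proves that the de Rham, Hodge and analytic signatures agree and are given by the formula above. Azzali and Wahl \cite{AW} showed by means of spectral flow that the analytic signature is independent of the metric.

Transversality is a strong restriction. In positive codimension a small ball never satisfies it, since a transverse coordinate attains its maximum at a point of tangency. Near a tangency the leaves of the boundary have unbounded curvature, so one needs a theorem that allows the geometry to degenerate. We measure the degeneration by a \emph{scale} $r\colon X\to(0,1]$. Roughly, this is a function such that $r^{-2}g$ has bounded geometry (Definition \ref{scale}). Below, $\mu$ and $\mu_\partial$ are the measures on $X$ and $\partial X$ obtained from leafwise volume and $\Lambda$. The numbers $h^\pm$ are the $\Lambda$-dimensions of the positive and negative parts of the intersection form.

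\begin{theorem}\label{A}
Let $(X,\F,\Lambda)$ be a measured foliation with boundary, not necessarily compact, with oriented leaves of dimension $n=4k$. Let $g$ be a complete leafwise metric with a scale $r$ such that
\begin{equation}\label{hyp}
\int_X r^{1-n}\,d\mu+\int_{\partial X}r^{1-n}\,d\mu_\partial<\infty .
\end{equation}
\begin{enumerate}
\item The integrals defining $\int_{\partial X}\bT(g)$ and $\eta_\Lambda(\partial X,g)$ converge absolutely, and $h^\pm_{\rm top}=h^\pm_{\rm dR}=h^\pm_{\rm Hodge}$ in $[0,\infty]$.
\item If $\bL(g)$ is integrable and one of $h^\pm$ is finite, then both are finite and
\begin{equation}\label{formula}
\sigma_{\Lambda,\rm top}=\sigma_{\Lambda,\rm dR}=\sigma_{\Lambda,\rm Hodge}
=\int_X\bL(g)+\int_{\partial X}\bT(g)-\eta_\Lambda(\partial X,g).
\end{equation}
\item The condition is optimal. Let $\Psi\ge0$ be locally bounded on $(0,1]$, with $\Psi(r)=o(r^{1-n})$ as $r\to0$. If $\Psi(r)$ replaces $r^{1-n}$ in the first integral, \eqref{formula} can fail with all its terms finite. If it does so in the second, the eta integral can diverge.
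\end{enumerate}
\end{theorem}

The conditions in (2) only say that the terms of \eqref{formula} are defined. Both they and \eqref{hyp} hold automatically if $r^{-n}$ is integrable on $X$. Antonini's theorem is the compact product case, where $r=1$ and $\bT=0$. For coverings without boundary, the setting of Cheeger and Gromov corresponds to $r^{-n}$ being integrable.

\begin{theorem}\label{B}
Let $Y$ be a Riemannian manifold with a smooth oriented foliation of dimension $n=4k$ and a locally finite invariant transverse measure $\Lambda$. Let $X=\{f\le0\}$ be a compact domain, where $0$ is a regular value of the smooth function $f$. Put $\vartheta=|d_\F f|/|df|$ on $\partial X$; this is the sine of the angle between $\partial X$ and the leaves. Suppose that
\begin{equation}\label{angle}
\text{$\Lambda$-almost every leaf is transverse to $\partial X$, and }\int_{\partial X}\vartheta^{1-n}\,d\mu_\partial<\infty .
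\end{equation}
Then all terms of \eqref{formula} are finite and \eqref{formula} holds. Moreover, \eqref{angle} is generic in two senses.
\begin{enumerate}
\item Let $f$ be arbitrary and let $(y_1,\dots,y_m)$ embed $Y$ in $\R^m$. For almost every small $a\in\R^{m+1}$, \eqref{angle} holds for the domain near $X$ defined by $f+a_0+\sum a_iy_i$.
\item If $\Lambda$ has locally bounded density with respect to Lebesgue measure, \eqref{angle} holds for a $C^\infty$ open and dense set of domains.
\end{enumerate}
\end{theorem}

The same proof allows the measure to be non-invariant in the interior, with an error bounded by the $L^1$ norm of its modular form (Theorem \ref{C}).

The statement one would like best is \eqref{formula} for \emph{every} smooth domain to which almost every leaf is transverse. This is false, because the eta invariant need not exist (Remark \ref{wild}). We do not know whether the exponent in \eqref{angle} is optimal, or whether integrability of the boundary terms alone suffices.

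The proof uses neither the index theorem of \cite{An1} nor the long exact sequences of \cite{LS,An2}. Its main point is that, on exact forms, the pairing $\int\varphi\,\beta\wedge\beta'$ is controlled by $d\varphi$ in trace norm, with no assumption on the spectrum near zero (Section \ref{est}). The conformal change of metric is borrowed from \cite{CG2}, and the removal of small boundary eigenvalues from \cite{LS}. The discretization is Weil's. Dimension counts near the edge of a set are familiar from the approximation of Betti numbers, see \cite{El}.

\section{Geometric setting}

We understand foliations in the Borel sense. Thus $X$ is a standard Borel space with a countable atlas of charts $V\times T$, where $V$ is a ball or half-ball in $\R^n$ and $T$ is a standard Borel space. Changes of chart are Borel, smooth along plaques, and locally take plaques to plaques. The leaves are second countable manifolds with boundary. The components of their boundaries foliate $\partial X$, which we orient with the outward normal first. The transverse measure $\Lambda$ is $\sigma$-finite and holonomy invariant.

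Smooth foliations transverse to the boundary are examples. So is a single manifold with the counting measure. A covering with group $\Gamma$ gives the example $\widetilde M\times_\Gamma[0,1]^\Gamma$.

All objects are Borel, all forms are real, and all derivatives and distances are taken along leaves. We discard $\Lambda$-null saturated sets. The integral $\int_X\omega$ of a leafwise top form is its pairing with the Ruelle--Sullivan current. Invariance of $\Lambda$ allows us to interchange the two variables in integrals over pairs of points of one leaf.

\subsection{Random Hilbert spaces}
We use Connes' trace $\trl$ and dimension $\diml$ \cite{Co}, and the associated norms $\|\cdot\|_1$ and $\|\cdot\|_2$. The trace is the integral of the local trace. An operator on the boundary therefore has the same trace for $\F$ as for the boundary foliation. If $J\colon V\to W$ and $Q$ are bounded random operators, the polar decomposition gives
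\begin{equation}\label{rank}
\diml V\le\diml\ker J+\diml W,\qquad
\|Q\|_1\le\|Q\|\diml W\ \text{ if }Q|_{\ker J}=0 .
\end{equation}
For a bounded symmetric form on $V$, let $h^\pm(V)$ be the dimensions of its positive and negative spectral subspaces. Then
\begin{equation}\label{mono}
h^\pm(V)\le h^\pm(W)\quad\text{if $J\colon V\to W$ preserves the forms.}
\end{equation}
Indeed, $J$ followed by projection to the positive subspace of $W$ is injective on the positive subspace of $V$.

\subsection{Scales}
A \emph{uniform chart} at a point is a chart onto a unit ball or half-ball, with the point in the inner half, in which the metric and its inverse satisfy fixed $C^\infty$ bounds. A metric has \emph{bounded geometry} if every point has a uniform chart, with bounds independent of the leaf. The boundary then has a uniform geodesic collar \cite{Sc}. Stokes' formula holds for bounded forms with bounded differential supported in such a collar, if $\partial X$ has finite volume. To see this, apply it plaque by plaque with a partition of unity of bounded gradient.

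\begin{dfn}\label{scale}
A \emph{scale} for $g$ is a leafwise smooth function $r\colon X\to(0,1]$ such that $\bar g=r^{-2}g$ has bounded geometry and each $\bar g$-covariant derivative of $\log r$ of positive order is bounded.
\end{dfn}

Condition \eqref{hyp} says that $r$ is integrable for $\bar g$ and that $\partial X$ has finite $\bar g$-volume.

In the collar write $\bar g=du^2+\bar g(u)$, for $-3\ell<u\le0$. Choose a smooth $\xi\colon(-3\ell,0]\to(-3\ell,0]$ with $\xi=0$ on $[-\ell,0]$ and $\xi(u)=u$ for $u\le-2\ell$. Let $\hat g$ be $du^2+\bar g(\xi(u))$ in the collar and $\bar g$ elsewhere. It extends as a product to a metric of bounded geometry on
\[
\hX=X\cup\big(\partial X\times[0,\infty)\big).
\]
In Antonini's situation we can take $\hat g=g$.

We use the following consequence of finite propagation speed and local elliptic estimates \cite{CGT}.

\smallskip
\noindent{\bf(H)} Let $x$ be a point with a uniform chart in a complete manifold without boundary. The kernels of $e^{-t\Delta}$ and $de^{-t\Delta}$ at $(x,x)$ have their usual expansions as $t\to0$, with uniform remainders, and are uniformly bounded for $t\ge1$. For fixed $t$ they are continuous functions of the metric on $B(x,R)$, in the $C^\infty$ topology, up to an error that tends to zero uniformly as $R\to\infty$.

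\section{The terms of the formula}

\subsection{The local terms and the eta invariant}
The Hirzebruch form $\bL(g)$ depends only on the conformal class of $g$ \cite{CS}. Let $T\bL(\nabla^1,\nabla^0)$ be the Chern--Simons form, whose differential is $\bL(\nabla^1)-\bL(\nabla^0)$. On $\partial X$ put $\bT(g)=T\bL(\nabla^\oplus,\nabla^g)$. Here $\nabla^\oplus$ is the sum of the Levi-Civita connection of the boundary and the trivial connection on the normal line. The form $\bT$ vanishes if the boundary is totally geodesic.

On the complete leaves of $\partial X$, let $A=*d$ act on $(2k-1)$-forms. It is self-adjoint, and $A^2=\Delta$ on $(\ker A)^\perp$. Define
\[
\be_t(y)=\int_0^t\tr\big(Ae^{-\tau A^2}\big)(y,y)\,\frac{d\tau}{\sqrt{\pi\tau}}\ \dvol,
\qquad \be=\be_\infty,\qquad \eta_\Lambda=\int_{\partial X}\be .
\]
This is the invariant of \cite{CG1,Ra}. In \cite{An2} the boundary operator acts in all degrees and has the other sign convention, so the term $\frac12\eta_\Lambda$ there is our $-\eta_\Lambda$. We also put
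\[
\Pi_\eps=1_{(0,\eps]}(|A|),\qquad F(\eps)=\trl\Pi_\eps .
\]

On a complete $n$-manifold without boundary, let $(\alpha_i)$ be an orthonormal basis of the $L^2$ forms of degree $2k-1$, and set
\[
v_t=\sum_i e^{-t\Delta/2}\alpha_i\wedge de^{-t\Delta/2}\alpha_i .
\]
This $(n-1)$-form is a contraction of the kernel of $de^{-t\Delta}$ on the diagonal. On $\R\times\partial X$ its restriction to a slice is $(4\pi t)^{-1/2}\tr(Ae^{-tA^2})(y,y)\dvol$. Hence on a slice
\begin{equation}\label{slice}
2\int_0^tv_\tau\,d\tau=\be_t .
\end{equation}

\begin{lem}\label{eta}
At a point with a uniform chart, $|v_t|\le C$ for all $t>0$. If $g$ is complete with scale $r$, then on $\partial X$
\[
|\be_t|\le Cr^{1-n}\dvol\quad(0<t\le\infty),\qquad
|\be-\be_t|\le\tr\big(e^{-tA^2}1_{A\ne0}\big)(y,y)\dvol .
\]
If $r^{1-n}$ is integrable on $\partial X$, then $F(\eps)$ is finite and tends to $0$ with $\eps$.
\end{lem}

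\begin{proof}
The form $v_t$ has an expansion in integer powers of $t$, whose coefficients are regular Riemannian invariants. Since $v_{c^2t}(c^2g)=c^{-2}v_t(g)$, the coefficient of $t^j$ has weight $-2j-2$. By Gilkey's theorem \cite[\S2]{ABP}, such an invariant vanishes if its weight is positive, and is a Pontryagin form if its weight is zero. The degree $n-1$ is odd, so no negative powers of $t$ occur. Now (H) gives the bound on $v_t$.

The tail estimate follows from $\int_t^\infty|\lambda|e^{-\tau\lambda^2}(\pi\tau)^{-1/2}d\tau\le e^{-t\lambda^2}$. To bound $\be_t$ at $y$, rescale the metric by the constant $r(y)^{-2}$, so that $y$ has a uniform chart. Use \eqref{slice} for $\tau\le1$. For $\tau\ge1$ use the same inequality and (H). Scaling back gives the bound, and also $\tr e^{-\Delta}(y,y)\le\tr e^{-r(y)^2\Delta}(y,y)\le Cr(y)^{1-n}$. Thus $F(\eps)\le e^{\eps^2}\trl e^{-\Delta}<\infty$, and $F(\eps)\to0$ by normality of the trace.
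\end{proof}

\subsection{\v Cech cochains}\label{cech}
Consider a foliation of bounded geometry without boundary, such as $\hX$. Fix $\eps_0>0$ much smaller than the convexity radius, and a maximal $\eps_0/2$-separated Borel set $S$. Let $(\phi_p)_{p\in S}$ be a partition of unity with uniformly bounded derivatives, subordinate to the balls $U_p=B(p,\eps_0)$. A \emph{simplex} is a tuple $\sigma=(p_0,\dots,p_i)$ for which $U_\sigma=\bigcap U_{p_l}$ is not empty. For an $i$-cochain $\gamma$ with values in forms, set
\[
\Phi(\gamma)=\sum_\sigma\phi_{p_0}\,d\phi_{p_1}\wedge\dots\wedge d\phi_{p_i}\wedge\gamma_\sigma .
\]
From $\sum\phi_p=1$ and $\sum d\phi_p=0$ we get
\begin{equation}\label{whit}
d\Phi(\gamma)=\Phi(\check\delta\gamma)+(-1)^i\Phi(d\gamma).
\end{equation}

If $c'$ is a real $j$-cocycle, the form $\sum c'(p,p_1,\dots,p_j)\,d\phi_{p_1}\wedge\dots\wedge d\phi_{p_j}$ on $U_p$ does not depend on $p$, by the cocycle identity. It therefore equals $\Phi(c')$. It follows that for every real cochain $c$
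\begin{equation}\label{cup}
\Phi(c\cup c')=\Phi(c)\wedge\Phi(c').
\end{equation}

\begin{lem}\label{weil}
To each smooth closed $2k$-form $\beta$ one can assign linearly a form $K\beta$ and a real cocycle $c(\beta)$ such that
\[
\beta=dK\beta+\Phi(c(\beta)).
\]
For $x\in U_\sigma$, both $|K\beta(x)|$ and $|c_\sigma(\beta)|$ are at most $C\sup_{B(x,2\eps_0)}|\beta|$. If $G$ is a Schwartz function of $\Delta$, then $\beta\mapsto KG\beta$ and $\beta\mapsto c(G\beta)$ are bounded on closed $L^2$ forms, and
\begin{equation}\label{HS}
\big\||\varphi|^{1/2}T\big\|_2^2\le C_G\int|\varphi|\,d\mu\qquad\text{for }T=G,\ dG,\ KG .
\end{equation}
\end{lem}

\begin{proof}
This is Weil's construction, compare \cite[\S9]{BT}. Each $U_\sigma$ is convex. Let $H$ be the Poincar\'e operator for the geodesic contraction of $U_\sigma$ to a point, chosen in a Borel way. It is uniformly bounded in the supremum norm. Put $\gamma^0_p=H(\beta|_{U_p})$ and $\gamma^i=H\check\delta\gamma^{i-1}$ for $1\le i<2k$. Then $d\gamma^0=\beta$ and $d\gamma^i=\check\delta\gamma^{i-1}$, and $\check\delta\gamma^{2k-1}$ is a cocycle of constants. Applying \eqref{whit} to each $\gamma^i$ gives the identity, with $K\beta=\sum\pm\Phi(\gamma^i)$ and $c(\beta)=\pm\check\delta\gamma^{2k-1}$.

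Elliptic estimates give $\sum_p\sup_{B(p,3\eps_0)}|G\beta|^2\le C_G\|\beta\|^2$, and likewise for $dG$. This proves boundedness. It also gives $|T\beta(x)|\le C_G\|\beta\|$, which implies \eqref{HS}.
\end{proof}

\subsection{The signatures}
Write $q(\beta,\beta')=\int\beta\wedge\beta'$ for $2k$-forms on a leaf.

\begin{dfn}
Each signature is $h^+-h^-$ for the following space and form.
\begin{itemize}
\item \emph{De Rham.} The space is $Z$, consisting of the $L^2$ forms $\beta$ of degree $2k$ on the leaves of $X$ with $\int\beta\wedge d\gamma=0$ for all compactly supported $\gamma$. The support of $\gamma$ may meet the boundary. The form is $q$.
\item \emph{Topological.} The space consists of the $\ell^2$ cocycles of degree $2k$ for the cover of $\hX$, which vanish on the simplices whose balls all lie in $\{u>1\}$. The form is $c\cup c'$ evaluated on the fundamental cycle of the nerve, that is, on the functional $\int\Phi(\cdot)$.
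\item \emph{Hodge.} The space is $\mathcal H=\mathcal H^+\oplus\mathcal H^-$, the self-dual and anti-self-dual $L^2$ harmonic $2k$-forms of $(\hX,\hat g)$. The form is $q$.
\end{itemize}
\end{dfn}

The elements of $Z$ are the forms whose extension by zero is closed. On complete leaves they are the relative cocycles of \cite{An2}. Relative coboundaries lie in the radical of $q$, so the de Rham signature is the one defined there. The numbers $h^\pm_{\rm dR}$ are unchanged by a conformal or quasi-isometric change of metric, because $Z$ and $q$ are. We may thus compute them with $\hat g$.

The chirality operator exchanges degrees $j$ and $n-j$, and equals $*$ in degree $2k$. So the analytic signature, whenever it is defined, is the Hodge signature, and we do not list it separately.

On $\hX$ let $P^\pm$ be the projections onto $\mathcal H^\pm$. Let $P$ be the projection onto the closure of the exact $2k$-forms, whose elements we simply call exact. They are $q$-orthogonal to all closed $L^2$ forms, and
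\begin{equation}\label{hodge}
1=P^++P^-+P+*P* .
\end{equation}
The \emph{signature form} is $\bs=\tr(P^+-P^-)(x,x)\dvol$.

\section{Two estimates for the intersection form}\label{est}

In this section and the next two, the metric is $\hat g$. For a bounded function $\varphi$ on $\hX$, let $Q_\varphi=P\varphi*P$. It represents the form $\int\varphi\,\beta\wedge\beta'$ on exact forms.

\begin{lem}\label{flux}
Let $G=e^{-t\Delta/2}$ and let $\varphi\colon\hX\to[0,1]$ be Lipschitz. Then
\[
\|GQ_\varphi G\|_1\le C_t\int|d\varphi|\,d\mu ,
\]
where $C_t$ depends only on $t$ and the bounds on the geometry.
\end{lem}

\begin{proof}
Let $m_p$ be the mean of $\varphi$ on $U_p$. Put
\[
\varphi_\lambda=\sum_{m_p>\lambda}\phi_p,\qquad
\varphi'=\sum_pm_p\phi_p=\int_0^1\varphi_\lambda\,d\lambda .
\]
Let $\Sigma_\lambda$ be the set of $p$ that have a neighbour $p'$ with $m_{p'}\le\lambda<m_p$. The form $d\varphi_\lambda$ is uniformly bounded and vanishes outside the balls $U_p$ with $p\in\Sigma_\lambda$. The Poincar\'e inequality on the balls $B(p,3\eps_0)$ gives
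\[
\int|\varphi-\varphi'|\,d\mu+\int_0^1\Lambda(\Sigma_\lambda)\,d\lambda\le C\int|d\varphi|\,d\mu .
\]
By \eqref{HS}, $\|GQ_{\varphi-\varphi'}G\|_1\le C\int|\varphi-\varphi'|\,d\mu$. It remains to show that $\|GQ_{\varphi_\lambda}G\|_1\le C\Lambda(\Sigma_\lambda)$.

For exact $\beta$ and $\beta'$, Lemma \ref{weil} and Stokes' formula give
\[
\int\varphi_\lambda\,G\beta\wedge G\beta'
=-\int d\varphi_\lambda\wedge KG\beta\wedge G\beta'+\int\varphi_\lambda\,\Phi(c(G\beta))\wedge G\beta' .
\]
The first term is represented by a product of two Hilbert--Schmidt operators. By \eqref{HS} its trace norm is at most $C\Lambda(\Sigma_\lambda)$.

The second term is represented by an operator of norm at most $C$. Suppose that $c_\sigma(G\beta)=0$ for every $\sigma$ such that $U_\sigma$ meets a ball $U_p$ with $p\in\Sigma_\lambda$. Then $\varphi_\lambda\Phi(c(G\beta))$ is closed, so the second term vanishes for all exact $\beta'$. These simplices have total measure at most $C\Lambda(\Sigma_\lambda)$, and \eqref{rank} finishes the proof.
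\end{proof}

On the cylinder, write a $2k$-form as $\beta=*_\partial a+du\wedge b$. Here $a(u)$ and $b(u)$ are $(2k-1)$-forms on $\partial X$, and $*_\partial$ is the star operator of $\partial X$. Then
\begin{equation}\label{ode}
\int_{u>u_0}\beta\wedge\beta'=\int_{u_0}^\infty\big(\langle b,a'\rangle+\langle a,b'\rangle\big)\,du,
\qquad \partial_ua=Ab\ \text{ if }d\beta=0 .
\end{equation}
Let $\zeta_R$ be $0$ for $u\le R$ and off the cylinder, $1$ for $u\ge R+1$, and linear in between.

\begin{lem}\label{cyl}
Let $\chi\colon\partial X\to[0,1]$ be integrable and constant on each leaf of $\partial X$. Let $0\le E\le1$ be a random operator on $\hX$ with range in the closed $2k$-forms, whose kernel is continuous and is bounded on the diagonal. Then for all $R\ge0$ and $\eps>0$,
\[
\big\|E^{1/2}\chi\zeta_R*E^{1/2}\big\|_1\le\trl(\chi\Pi_\eps)+\frac1\eps\int_{R\le u\le R+1}\chi\,\tr E(x,x)\,d\mu .
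\]
\end{lem}

\begin{proof}
Writing $\chi=\int_0^11_{\chi>\lambda}\,d\lambda$ and ignoring the other components of the cylinder, we may assume $\chi=1$. The form $\int\zeta_R\,\beta\wedge\beta'$ is the mean of \eqref{ode} over $u_0\in[R,R+1]$. We split it according to the spectrum of $A$, for closed $\beta$ and $\beta'$.

The component of $a$ in $\ker A$ is constant in $u$ and square integrable, so it is zero. The same holds for $a'$. Thus $\ker A$ contributes nothing.

On a spectral band where $A$ and $A^{-1}$ are bounded, the integrand in \eqref{ode} is $\partial_u\langle A^{-1}a,a'\rangle$. Such a band therefore contributes
\begin{equation}\label{band}
-\langle A^{-1}a(u_0),a'(u_0)\rangle .
\end{equation}
Summing over bands, the part $|A|>\eps$ contributes $-\int_R^{R+1}\langle A^{-1}1_{|A|>\eps}\,a,a'\rangle\,du$. After compression by $E^{1/2}$, its trace norm is at most $\eps^{-1}\|1_{R\le u\le R+1}E^{1/2}\|_2^2$. This is the second term of the estimate.

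For fixed $u_0$, the part $0<|A|\le\eps$ contributes a form of norm at most $1$, by \eqref{ode}. The map $\beta\mapsto\Pi_\eps a(u_0)$ is bounded, since $\Pi_\eps a$ and its derivative are square integrable. By \eqref{band}, the form vanishes for all $\beta'$ if $\beta$ is in the kernel of this map. By \eqref{rank} its trace norm is at most $\trl\Pi_\eps$.
\end{proof}

\section{De Rham signature $=$ topological signature $=$ Hodge signature}

\begin{prop}\label{equal}
If $\partial X$ has finite volume, then $h^\pm_{\rm dR}=h^\pm_{\rm top}=h^\pm_{\rm Hodge}$.
\end{prop}

\begin{proof}
Choose a Schwartz function $G$ of $\Delta$ that equals $1$ at zero and has propagation at most $1/2$. Extend $\beta\in Z$ by zero. Then $c(G\beta)$ is a relative cocycle, and $\Phi(c(G\beta))-\beta$ is exact. By \eqref{cup}, the map $\beta\mapsto c(G\beta)$ preserves the forms. So does the map $c\mapsto(P^++P^-)\Phi(c)$. Hence \eqref{mono} gives
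\[
h^\pm_{\rm dR}\le h^\pm_{\rm top}\le h^\pm_{\rm Hodge}.
\]

Conversely, let $\omega\in\mathcal H^\pm$. On the product region $u>-\ell$ we have $b=\pm a$, and so $\partial_ua=\pm Aa$. Let $V\subset\mathcal H^\pm$ be the subspace where $\Pi_\eps a(0)=0$. For $\omega\in V$, the form $a(u)$ lies in the spectral subspace $|A|>\eps$ for every $u>-\ell$. Thus $\gamma=A^{-1}a$ is square integrable on the product region, and $d\gamma=\omega$ there.

Let $\zeta(u)$ be $0$ for $u\le-2\ell/3$ and $1$ for $u\ge-\ell/3$. The map $\omega\mapsto\omega-d(\zeta\gamma)$ is bounded from $V$ to $Z$ and preserves $q$. By \eqref{rank} and \eqref{mono},
\[
\diml\mathcal H^\pm\le\diml V+F(\eps)\le h^\pm_{\rm dR}+F(\eps).
\]
Let $\eps\to0$.
\end{proof}

\section{The formula with a cut-off}

For a Lipschitz function $\varphi\colon\hX\to[0,1]$ with integrable differential, put
\[
\Theta_\varphi(t)=\trl\big(e^{-t\Delta/2}Q_\varphi e^{-t\Delta/2}\big),\qquad
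I(\varphi)=2\int_0^t\!\!\int_{\hX}d\varphi\wedge v_\tau\,d\tau-2\Theta_\varphi(t).
\]
These are defined by Lemmas \ref{flux} and \ref{eta}, and they are additive in $\varphi$.

\begin{lem}\label{I}
The number $I(\varphi)$ does not depend on $t>0$, and $|I(\varphi)|\le C\int|d\varphi|\,d\mu$. If $\varphi$ is integrable, then $I(\varphi)=\int\varphi\,(\bs-\bL)$.
\end{lem}

\begin{proof}
Let $T=de^{-t\Delta/2}$ on $(2k-1)$-forms, so that $TT^*=\Delta e^{-t\Delta}P$. By the polar decomposition,
\[
-\Theta_\varphi'(t)=\trl\big(|T^*|\,Q_\varphi\,|T^*|\big)=\trl(T^*Q_\varphi T).
\]
By Stokes' formula, $T^*Q_\varphi T$ represents the form $-\int d\varphi\wedge e^{-t\Delta/2}\alpha\wedge T\alpha'$. By \eqref{HS} it is a product of two Hilbert--Schmidt operators, and its trace is $-\int d\varphi\wedge v_t$. Hence $I(\varphi)$ is independent of $t$. Taking $t=1$ gives the bound.

Let $\bs_t=\tr(*e^{-t\Delta})(x,x)\dvol$, in degree $2k$. The last two summands of \eqref{hodge} are conjugate under $*$, so they contribute equally to $\bs_t$. If $\varphi$ is integrable, this gives $2\Theta_\varphi(t)=\int\varphi\,(\bs_t-\bs)$. The form $\bs_t$ is the local supertrace of the heat operator of the signature complex. By the local signature theorem \cite{ABP} and (H), it tends uniformly to $\bL$ as $t\to0$. Let $t\to0$ in the definition of $I(\varphi)$.
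\end{proof}

\begin{prop}\label{master}
Let $\chi\colon\hX\to[0,1]$ be Lipschitz and constant on each leaf of $\partial X\times[0,\infty)$. Suppose that $\chi$ is integrable on $X$ and on $\partial X$. Then $\chi\tr P^\pm(x,x)$ is integrable on $\hX$, and
\[
\Big|\int_{\hX}\chi\,\bs-\int_X\chi\,\bL+\int_{\partial X}\chi\,\be\Big|\le C\int_X|d\chi|\,d\mu .
\]
The constant depends only on the bounds on the geometry.
\end{prop}

\begin{proof}
The function $\tr P^\pm(x,x)$ is bounded, and Lemma \ref{cyl} with $E=P^\pm$ shows that its product with $\chi$ is integrable on the cylinder. We may assume that $d\chi$ is integrable. Since $\bL=0$ on the cylinder, Lemma \ref{I} gives
\[
\int_{\hX}\chi(1-\zeta_R)\,\bs-\int_X\chi\,\bL=I(\chi)-I(\chi\zeta_R).
\]
It therefore suffices to show that $I(\chi\zeta_R)\to\int_{\partial X}\chi\,\be$ as $R\to\infty$.

Fix $t\ge1$. By (H), the heat kernels at $(y,u)$ converge to those of $\R\times\partial X$ as $u\to\infty$. By \eqref{slice}, the first term of $I(\chi\zeta_R)$ tends to $\int\chi\,\be_t$. To the second term apply Lemma \ref{cyl} with $E=e^{-t\Delta}P$. We have $\tr E(x,x)\le\tr e^{-t\Delta}(x,x)$, and on $\R\times\partial X$ the right side is at most $Ct^{-1/2}$. Hence
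\[
\limsup_{R\to\infty}\Big|I(\chi\zeta_R)-\int_{\partial X}\chi\,\be_t\Big|
\le2\trl(\chi\Pi_\eps)+\frac{C}{\eps\sqrt t}\int_{\partial X}\chi\,d\mu_\partial .
\]
Let $t\to\infty$ and then $\eps\to0$, using Lemma \ref{eta} for the finite measure $\chi\mu_\partial$.
\end{proof}

\section{The proof of Theorem \ref{A}}

The equality of the indices is Proposition \ref{equal}. The form $\be$ is integrable by Lemma \ref{eta}. The connections of $g$ and $\bar g$ differ by a tensor linear in $d\log r$. So $\bL(g)$ and $\bT(g)$ are bounded with respect to $\bar g$, and $\bT(g)$ is integrable. This proves (1).

\medskip
\noindent{\bf First step: the formula with $\eta_\Lambda(\partial X,\bar g)$.}
Let
\[
\psi_j=\min\big(1,\operatorname{dist}_g(\cdot,\{r<1/j\})\big).
\]
The closed unit $g$-ball about any point is compact, so $\psi_j$ is eventually $1$ at that point. Also $|d\psi_j|_{\bar g}\le r$. Finally, $\psi_j$ vanishes outside $\{r\ge1/j\}$, and this set has finite $\bar g$-volume by \eqref{hyp}.

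Let $\kappa(u)$ be a cut-off supported in the collar and equal to $1$ for $u\ge-2\ell$. Put $\chi_j=\max(\psi_j,\kappa)$, extended by $1$ to the cylinder. Then $\chi_j$ increases to $1$. The collar has finite $\bar g$-volume, so dominated convergence gives
\[
\int_X|d\chi_j|_{\bar g}\,d\mu_{\bar g}\le\int_{\{\psi_j<1\}}(r+|d\kappa|)\,d\mu_{\bar g}\longrightarrow0 .
\]
The metrics $\bar g$ and $\hat g$ are quasi-isometric and agree on $\partial X$. Proposition \ref{master} therefore yields
\begin{equation}\label{lim}
\int_{\hX}\chi_j\,\bs-\int_X\chi_j\,\bL(\hat g)\longrightarrow-\eta_\Lambda(\partial X,\bar g).
\end{equation}

Let $r'(y,u)=r(y,\xi(u))$ in the collar and $r'=r$ elsewhere, and put $g'=(r')^2\hat g$. Then $\bL(g')=\bL(\hat g)$. The metrics $g'$ and $g$ agree outside $\{u\ge-2\ell\}$, and also on $T\F|_{\partial X}$. The boundary is totally geodesic for $g'$, so $\nabla^{g'}$ restricts to $\nabla^\oplus$. The form $T\bL(\nabla^{g'},\nabla^g)$ and its differential are $\bar g$-bounded and supported in $\{u\ge-2\ell\}$. Stokes' formula gives
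\[
\int_X\chi_j\,\bL(\hat g)=\int_X\chi_j\,\bL(g)+\int_{\partial X}\bT(g).
\]

The integrals $\int\chi_j\tr P^\pm(x,x)\,d\mu_{\hat g}$ increase to $h^\pm$. If $\bL(g)$ is integrable, \eqref{lim} shows that their difference has a finite limit. So if one of $h^\pm$ is finite, both are, and
\begin{equation}\label{pre}
h^+-h^-=\int_X\bL(g)+\int_{\partial X}\bT(g)-\eta_\Lambda(\partial X,\bar g).
\end{equation}
If $r^{-n}$ is integrable, then $X$ and hence $\partial X$ have finite $\bar g$-volume. In that case $\bL(g)$ is integrable, and $h^\pm<\infty$ by Proposition \ref{master} with $\chi=1$.

\medskip
\noindent{\bf Second step: bounded conformal changes.}
It remains to prove that $\eta_\Lambda(\partial X,\bar g)=\eta_\Lambda(\partial X,g)$. On $\partial X$ put
\[
r_\delta=\delta+(1-\delta)r,\qquad g_\delta=r_\delta^2\,\bar g\qquad(0\le\delta\le1).
\]
Thus $g_0=g$ and $g_1=\bar g$. Each $g_\delta$ is complete and has the scale $r_\delta$, with bounds independent of $\delta$.

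For $\delta>0$ we argue as in \cite[II]{APS}. Give $[0,1]\times\partial X$ the metric $r_\delta^{2\nu(u)}(du^2+\bar g)$, where $\nu=0$ near $0$ and $\nu=1$ near $1$. It has bounded geometry and finite volume. Its $\bL$-form vanishes by conformal invariance, and its boundary is totally geodesic. It is quasi-isometric to the product metric, for which the reflection $u\mapsto1-u$ shows that $h^+=h^-$. Formula \eqref{pre}, with the scale $1$, gives
\[
\eta_\Lambda(g_\delta)=\eta_\Lambda(\bar g)\qquad(\delta>0).
\]

\medskip
\noindent{\bf Third step: the limit $\delta\to0$.}
We need control of the small spectrum that is uniform in $\delta$. Let $F_\delta$ be the function $F$ of $g_\delta$. By the variational principle \cite{GS,An2}, $F_\delta(\lambda)$ is the largest $\Lambda$-dimension of a closed subspace of $\operatorname{dom}d/\ker d$, in degree $2k-1$, on which $\|d\alpha\|\le\lambda\|\alpha\|$.

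For $\delta>0$, the metric $g_1$ is $g_\delta$ multiplied by the bounded function $r_\delta^{-2}\ge1$. In dimension $4k-1$ this change increases the $L^2$ norm of $(2k-1)$-forms and decreases that of $2k$-forms. Hence $F_\delta\le F_1$. By Lemma \ref{eta} and the second step,
\[
\Big|\eta_\Lambda(\bar g)-\int_{\partial X}\be_t(g_\delta)\Big|
\le\int_0^\infty e^{-t\lambda^2}dF_\delta(\lambda)\le\int_0^\infty e^{-t\lambda^2}dF_1(\lambda).
\]

For fixed $t$, (H) and the bound on $v_\tau$ show that $\be_t(g_\delta)\to\be_t(g)$ pointwise as $\delta\to0$. By Lemma \ref{eta}, all these forms are dominated by $C\dvol_{\bar g}$, which is integrable. So the outer inequality also holds for $\delta=0$. As $t\to\infty$ its right side tends to zero, and $\int\be_t(g)\to\eta_\Lambda(g)$ by dominated convergence. This proves (2).

\medskip
\noindent{\bf Fourth step: optimality.}
Let $W$ be a compact oriented $n$-manifold, a product near its boundary, with $\eta(\partial W)\ne0$. For example, take the product of $\mathbb{CP}^{2k-2}$ with a $4$-manifold bounding the lens space $L(3,1)$, whose eta invariant is $\pm2/9$ \cite[II]{APS}. Write $\Psi(r)=r^{1-n}\omega(r)$, so that $\omega$ is bounded and tends to $0$ at $0$. Choose a decreasing sequence $r_j\le2^{-j}$ with $\omega(r_j)\le2^{-j}$.

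Let $X=\widehat W$, a single leaf without boundary, with its cylindrical metric $\bar g$. Let $r(u)$ equal $r_j$ on an interval of length $1/r_j$, for each $j$. Between these intervals let $\log r$ decrease at unit speed, and smooth the corners uniformly. The metric $g=r^2\bar g$ is complete because $\int r\,du=\infty$. The function $\Psi(r)$ is integrable because $\int r\,\omega(r)\,du<\infty$. The signature and $\bL$ are conformally invariant, so the formula for $W$ gives
\[
\sigma(X)=\int_X\bL(g)-\eta(\partial W)\ne\int_X\bL(g).
\]

For the boundary integral, let $X$ be the disjoint union of the copies of $W$ rescaled by the constants $r_j$. Then $\int_Xr^{1-n}$ and $\int_{\partial X}\Psi(r)$ are finite, but each copy contributes $\eta(\partial W)$ to the eta invariant. This proves (3). \qed

\section{Foliations tangent to the boundary}

\begin{proof}[Proof of Theorem \ref{B}]
Replace $Y$ by the interior of a slightly larger compact domain. Divide the metric by the square of a defining function of this domain that equals $1$ near $X$. The leaves of $Y$ then have bounded geometry. Take $f$ constant outside a compact set, and multiply it by a small constant, so that $|d_\F f|$ is at most $1$ and is $1$-Lipschitz along leaves. After we discard the tangent leaves, $X$ is a measured foliation with boundary, and its leaves are complete.

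\smallskip
\emph{The scale.} Put
\[
\rho(x)=\min\Big(1,\ \inf_y\big(|d_\F f|(y)+d(x,y)\big)\Big),
\]
where $y$ runs over the points of $\partial X$ on the leaf of $Y$ through $x$. This function is positive and $1$-Lipschitz. On $\partial X$ it equals $|d_\F f|$, which is comparable to $\vartheta$. Let $\psi\ge0$ be a bump function equal to $1$ near $0$, with small support. For a suitable constant $c$, the function
\[
r(x)=c\int\rho(z)^{1-n}\,\psi\big(d(x,z)/\rho(z)\big)\dvol(z)
\]
is at most $1$, is comparable to $\rho$, and satisfies $|\nabla^jr|\le C_jr^{1-j}$.

Near $y\in\partial X$, rescale the leaf by $\rho(y)^{-1}$. The function $f/\rho(y)^2$ then has gradient of length $1$ at $y$, and its higher derivatives are uniformly bounded. The implicit function theorem provides a uniform half-ball chart. So $r$ is a scale for $g$ on $X$, and the second integral in \eqref{hyp} is finite.

\smallskip
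\emph{The first integral.} Suppose $\rho(x)<1$, and let $y$ attain the infimum. The integral of $\rho^{1-n}$ over the part of the boundary of the leaf within distance $\rho(y)/2$ of $y$ is bounded below. All points $y'$ of this part satisfy $d(x,y')\le\rho(x)$. Hence
\[
\rho(x)^{1-n}\le C\int_{y'\in\partial X,\ d(x,y')\le1}d(x,y')^{1-n}\rho(y')^{1-n}\dvol(y').
\]
Integrate over $x$ and interchange the variables. Since $d(\cdot,y')^{1-n}$ has bounded integral on the unit ball about $y'$, we obtain
\[
\int_X\rho^{1-n}d\mu\le\mu(X)+C\int_{\partial X}\rho^{1-n}d\mu_\partial<\infty .
\]

\smallskip
\emph{Finiteness.} The form $\bL(g)$ is integrable because $X$ is compact. Extend $\beta,\beta'\in Z$ by zero to the leaves of $Y$, and apply Lemma \ref{weil} there with $G=e^{-\Delta}$. Since $\beta-\Phi(c(G\beta))$ is exact,
\[
q(\beta,\beta')=\int\Phi(c(G\beta))\wedge\beta' .
\]
This involves only the numbers $c_\sigma(G\beta)$ for which $U_\sigma$ meets $X$. These simplices have finite total measure, so $h^++h^-<\infty$. Theorem \ref{A} now gives \eqref{formula}.

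\smallskip
\emph{Genericity.} For (1), write $f_a=f+a_0+\sum a_iy_i$ and work in a compact neighbourhood $X'$ of $X$. Sard's theorem on each plaque, together with Fubini's theorem, shows that for almost every $a$ almost every leaf is transverse to $\{f_a=0\}$. The coarea formula gives
\[
\int da_0\int_{\{f_a=0\}}|d_\F f_a|^{1-n}d\mu_\partial\le\int_{X'}|d_\F f_a|^{2-n}d\mu .
\]
The affine maps $(a_1,\dots,a_m)\mapsto d_\F f_a(x)$ are surjective, uniformly for $x\in X'$, and $|v|^{2-n}$ is locally integrable on $\R^n$. So the right side has finite integral over bounded sets of $(a_1,\dots,a_m)$. This proves (1).

For (2), Thom's transversality theorem shows that the section $(f,d_\F f)$ of $\R\oplus T^*\F$ is transverse to zero for an open dense set of $f$. The tangencies then form a submanifold of codimension $n$ in $\partial X$, and near it $\vartheta$ is comparable to the distance from it. By the coarea formula, $\mu_\partial$ is at most $C\vartheta$ times the Riemannian measure of $\partial X$. So $\vartheta^{1-n}$ is $\mu_\partial$-integrable. Sard's theorem for the local projections of $\partial X$ to transversals shows that almost every leaf is transverse.
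\end{proof}

\begin{rem}\label{wild}
{\bf Some hypothesis on the tangencies is needed.} Let $N$ be a closed $(4k-1)$-manifold with $\eta(N)\ne0$, and foliate $Y=N\times S^1\times\R$ by the levels of the last coordinate $t$. Choose a smooth function $h\ge0$ on $S^1$ with regular values $t_j\downarrow0$ such that $t_j$ has at least $2^j$ preimages. A sum of disjoint oscillating bumps with rapidly decreasing heights will do. Let
\[
X=\{(y,z,t):-1\le t\le h(z)\},\qquad\Lambda=\sum2^{-j}\delta_{t_j}.
\]
Almost every leaf is transverse to $\partial X$. However, the boundary at height $t_j$ contains at least $2^j$ copies of $N$, so $\int_{\partial X}|\be|=\infty$.
\end{rem}

\section{Measures that are not invariant}

Let $X$ be a compact foliated manifold with oriented leaves of dimension $4k$, transverse to the boundary and of product type near it. We no longer assume that there is an invariant measure. Let $m$ be a finite measure that in each chart has the form $w\dvol\,d\nu$. Here $\nu$ is a measure on the transversal, and $w>0$ is smooth along plaques. The \emph{modular form} $\theta=d_\F\log w$ does not depend on the chart. Let $m_\partial$ be the measure $w\dvol_{\partial}d\nu$ on $\partial X$, and extend $m$ to the cylinder as $m_\partial\times du$. In the next statement we identify top forms with functions.

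\begin{theorem}\label{C}
Suppose that $\theta$ is bounded and vanishes on the leaves of $\partial X$. Then
\[
\Big|\int_{\hX}\bs\,dm-\int_X\bL\,dm+\int_{\partial X}\be\,dm_\partial\Big|\le C\int_X|\theta|\,dm ,
\]
where $C$ depends only on the bounds on the geometry.
\end{theorem}

\begin{proof}
We use the Maharam extension. Foliate $X\times(0,\infty)$ by the graphs $t=cw$ over the plaques, with $c$ constant. The transverse measure $d\nu\,dc/c^2$ is invariant, and the associated measure is $dm\,dt/t^2$. The Radon--Nikodym derivative of a holonomy map is $1$ almost everywhere on its fixed set. Hence almost every leaf projects isometrically onto a leaf of $X$, and $\bs$, $\bL$ and $\be$ are pulled back from $X$.

Let $\chi=\psi(t)$, for a fixed non-zero $\psi\in C_c^\infty((0,\infty),[0,1])$. Along leaves, $d\chi=t\psi'(t)\theta$. So $\chi$ is Lipschitz and constant on the leaves of the boundary. Extend it constantly along the cylinder, apply Proposition \ref{master}, and divide by $\int\psi(t)\,t^{-2}dt$.
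\end{proof}

If $\partial X$ is empty, the theorem applies to every foliation, since Garnett's harmonic measures \cite{Ga} are of this kind. We have not removed the assumption of invariance on the boundary.

\begin{rem}
{\bf A single open manifold.} Let $M^{4k}$ be oriented, without boundary and of bounded geometry. Proposition \ref{master}, for the counting measure, gives $|\int\chi(\bs-\bL)|\le C\int|d\chi|$ for all $\chi\in C_c^\infty(M)$. By the Hahn--Banach theorem, $\bs-\bL$ is the differential of a bounded measurable form. This should be compared with the index theorems of Roe \cite{Ro} and Whyte \cite{Wh}. The analytic side here is the density of the $L^2$ harmonic forms themselves.
\end{rem}

\end{document}
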